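\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\title{Chordal Vertex Deletion Parameterized by Treewidth\\ via Spanning Trees}
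\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The goal in \textsc{Chordal Vertex Deletion} is to find a lightest set of
vertices whose removal leaves a chordal graph. W\l{}odarczyk (ICALP'23) solved
this problem in deterministic time $\Oh(c^k k^{\omega+1}n)$, where
$c=3\cdot 2^{\omega-1}+1$, given a tree decomposition of width~$k$. We give a
short proof of this theorem, with the same constant and for arbitrary weights.
We arrange the maximal cliques of the bags into a graph and show that chordality
amounts to this graph having a spanning tree that meets a counting bound. What
remains is a connectivity problem, which we solve with one recurrence and
Gaussian elimination. The same recurrence gives a randomized
$3^k n^{\Oh(1)}$-time algorithm for unweighted graphs, answering a question from
that paper. We also shorten its hardness reduction for \textsc{Interval Vertex
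Deletion}.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dynamic programming over a tree decomposition of width $k$ runs in
single-exponential time when a solution can be verified with a few bits per
vertex. Connectivity cannot be verified in this way, and the natural algorithms
for it store $2^{\Theta(k\log k)}$ partitions of a bag. Cygan et
al.~\cite{CutCount} removed the logarithm with the randomized Cut \& Count
technique. Deterministic counterparts followed: the rank-based approach of
Bodlaender et al.~\cite{BCKN} and the representative families of Fomin et
al.~\cite{FLPS,FLPSproduct}.

\paragraph{Vertex-deletion problems.}
In \textsc{Chordal Vertex Deletion} (\textsc{ChVD}) we must destroy all induced
cycles of length at least four by deleting vertices of minimum total weight.
Since some cycles are allowed and others are not, it is not evident that the
tools above apply. Jansen, de Kroon, and W\l{}odarczyk~\cite{JKW} obtained the
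running time $2^{\Oh(k^2)}n^{\Oh(1)}$. W\l{}odarczyk~\cite{W} made it
single-exponential by encoding chordality in a graphic matroid built from minimal
vertex separators. We know of no other proof of his result.

\paragraph{Our results.}
Our main contribution is a simpler proof of the main theorem of~\cite{W}. Below,
$\omega$ is the exponent of matrix multiplication.

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{thm:main}
Let $c=3\cdot 2^{\omega-1}+1$. There is a deterministic algorithm that, given an
$n$-vertex graph with vertex weights and its tree decomposition of width $k$,
solves \textsc{ChVD} in time $\Oh(c^k k^{\omega+1}n)$.
\end{theorem}

The proof takes only textbook facts about chordal graphs and tree decompositions,
and fast Gaussian elimination, from the literature. It needs no minimal
separators, no condensation of boundaried graphs, and no theorems about matroids.
It also shows that Cut \& Count applies to \textsc{ChVD}, which was left open
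in~\cite{W}.

\begin{theorem}\label{thm:random}
On the same input, with integer weights summing to less than $M$, \textsc{ChVD}
can be solved by a Monte Carlo algorithm in time $3^k(nM)^{\Oh(1)}$.
\end{theorem}

The second result of~\cite{W} states that a $2^{o(\tw\log\tw)}n^{\Oh(1)}$-time
algorithm for \textsc{Interval Vertex Deletion} would contradict the Exponential
Time Hypothesis (ETH). Recent preprints refute ETH (see~\cite{ETH}), so we
reprove the unconditional reduction behind this result, using a simpler gadget.

\begin{theorem}[\cite{W}]\label{thm:interval}
An instance of $k\times k$ \textsc{Permutation Clique} can be transformed in time
$2^{\Oh(k)}$ into an equivalent unweighted instance of \textsc{Interval Vertex
Deletion} of treedepth, and hence treewidth, $\Oh(k)$.
\end{theorem}

The statement in terms of ETH follows, because a $2^{o(k\log k)}$-time algorithm
for the former problem contradicts ETH~\cite{LMSslightly}.

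\paragraph{Related work.}
Bonnet et al.~\cite{BBKM} gave single-exponential treewidth algorithms for
deletion to graphs whose blocks are chordal and of bounded size. Under the
parameterization by the solution size $p$, \textsc{ChVD} can be solved in time
$2^{\Oh(p\log p)}n^{\Oh(1)}$~\cite{CM}; see Guillemot~\cite{Guillemot} for recent
progress towards a single-exponential bound.

\paragraph{Organization of the paper.}
Section~\ref{sec:techniques} outlines the ideas and their origins.
Section~\ref{sec:prelim} develops the generic tools for connectivity.
Theorems~\ref{thm:main} and~\ref{thm:random} are proved in
Section~\ref{sec:chordal}. Section~\ref{sec:interval}, which is independent of
the algorithms, contains the proof of Theorem~\ref{thm:interval}.

\section{Techniques}\label{sec:techniques}

\paragraph{Chordal Vertex Deletion.}
We start from a classical fact: the clique trees of a chordal graph are the
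maximum-weight spanning trees on its maximal cliques, where an edge weighs the
size of the intersection of its ends. The underlying counting argument also
recognizes chordality. See Bernstein and Goodman~\cite{BG}, Acharya and Las
Vergnas~\cite{ALV}, and the survey~\cite{BP}.

Our observation is that this criterion can be made local. Let $S$ be the set of
vertices that we keep. Instead of the maximal cliques of $G[S]$, we take the
maximal cliques of its part in each bag. If this part is chordal and has $m\ge1$
vertices, then it has at most $m$ such cliques. An exchange argument shows that
the spanning tree only needs edges within a bag or between adjacent bags. The
counting bound holds for every tree, so we need not enforce equality in it: we
subtract a large multiple of the slack from the objective.

This leaves us with maximizing a sum of local terms subject to connectivity. Here
we use the cut vectors of~\cite{CutCount} and, as in~\cite{BCKN}, store only a
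heaviest basis of them. To reach the constant $c$ we process join nodes in two
stages, following Fomin et al.~\cite{FLPSproduct}. We analyze these stages by
bounding the degrees of polynomials.

\paragraph{Interval Vertex Deletion.}
We keep the permutation gadget of~\cite{W} and the plan of attaching choice
gadgets to it, which goes back to Pilipczuk~\cite{Pilipczuk}. We express the
clique condition by clauses of the form ``one of these sets is a prefix of the
permutation''. A choice then concerns a single vertex. It can be implemented by
a chain of triangles, a gadget for \textsc{Vertex Cover} known
from~\cite{LMSknown}, combined with the reduction of Lewis and
Yannakakis~\cite{LY}.

\section{Preliminaries}\label{sec:prelim}

Let $[k]=\{1,\dots,k\}$. Vertex weights are given by
$w\colon V(G)\to\mathbb N$, and $w(S)=\sum_{v\in S}w(v)$. Additions and
comparisons of weights take unit time. As in~\cite{BCKN,FLPSproduct,W}, we take
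$\omega\ge2$ to be such that multiplication and Gaussian elimination of
$D\times D$ matrices cost $\Oh(D^\omega)$. We use elimination in the following
form.

\begin{fact}[\cite{JPS}]\label{fact:gauss}
Given a sequence of $N$ vectors in $\FF^D$, one can find in time
$\Oh(ND^{\omega-1})$ those which are not spanned by their predecessors.
\end{fact}

\paragraph{Chordal graphs.}
A graph is \emph{chordal} if all its induced cycles are triangles. We count
$\emptyset$ as a clique, so the empty graph has one maximal clique.

\begin{fact}[\cite{Gavril,BP}]\label{fact:chordal}
Every intersection graph of subtrees of a tree is chordal. Every chordal graph
has a \emph{clique tree}: a tree on its maximal cliques in which, for each vertex
$v$, the cliques containing $v$ induce a subtree. A chordal graph on $m$ vertices
has at most $\max(1,m)$ maximal cliques. Testing chordality and listing these
cliques take polynomial time.
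\end{fact}

\paragraph{Tree decompositions.}
A tree decomposition $(\TT,\chi)$ of $G$ assigns a bag $\chi(t)\sub V(G)$ to each
node $t$ of a tree $\TT$, so that each edge lies in a bag and the bags containing
any given vertex form a non-empty subtree. Its width is the largest bag size
minus one. For every clique $K$, the bags containing $K$ form a non-empty subtree
as well. After standard preprocessing in time $k^{\Oh(1)}n$
(see~\cite[Chapter~7]{book}), we may assume that the graphs $G[\chi(t)]$ are known
and that the decomposition is \emph{nice}. We use only the following properties:
$\TT$ is rooted and has $\Oh(kn)$ nodes, each node has at most two children, the
root bag is empty, and adjacent bags differ in at most one vertex. The union of
the bags in the subtree of $t$ is denoted by $V_t$.

\paragraph{Cut vectors.}
Give each vertex $a$ of a graph $F$ a variable $x_a\in\FF$. For $U\sub V(F)$, the
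\emph{cut vector} $f_{F,U}\colon\FF^U\to\FF$ is
\[
  f_{F,U}=\sum_{(x_a)_{a\in V(F)\sm U}}\ \prod_{ab\in E(F)}(1+x_a+x_b).
\]
The product is $1$ exactly when $x$ is constant on each component of $F$. A
component disjoint from $U$ can be assigned in two ways, which gives the
following.

\begin{observation}\label{obs:cut}
If some component of $F$ is disjoint from $U$, then $f_{F,U}=0$. Otherwise the
components partition $U$, and $f_{F,U}$ is the indicator function of the
assignments that are constant on each part.
\end{observation}

\paragraph{Representative tables.}
A \emph{table} over $U$ is a finite multiset of \emph{entries} $(f,s)$, each
consisting of a function $f\colon\FF^U\to\FF$ and a weight $s\in\mathbb Z$. It can
also be viewed as a table over any superset of $U$. We use three operations: the
multiset union $\cA\uplus\cB$, the product, and the projection, where
\begin{align*}
 \cA\cdot\cB&=\{(fg,\,s+s') : (f,s)\in\cA,\ (g,s')\in\cB\},\\
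 \proj_a\cA&=\{(f|_{x_a=0}+f|_{x_a=1},\,s) : (f,s)\in\cA\}.
\end{align*}
A product is a table over the union of the two ground sets, and $\proj_a$ removes
$a$ from the ground set. We write $\proj_L$ for projecting out all $a\in L$.

A subtable $\widehat\cA\sub\cA$ \emph{represents} $\cA$ if, for every
$(f,s)\in\cA$, the function $f$ is a sum of functions that appear in
$\widehat\cA$ with weight at least $s$. This relation is transitive and preserves
the largest weight of a non-zero function. It is also preserved by the three
operations, because projection is linear and the product is bilinear. Explicitly,
if $f=\sum_i f_i$ with weights at least $s$ and $g=\sum_j g_j$ with weights at
least $s'$, then $fg=\sum_{i,j}f_ig_j$ with weights at least $s+s'$.

A table is \emph{reduced} if its functions are linearly independent, in which
case it has at most $2^{|U|}$ entries. To \emph{reduce} a table with $N$ entries,
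we sort it by non-increasing weight and apply Fact~\ref{fact:gauss}. This yields
a reduced subtable that represents it, and takes time $\Oh(N2^{(\omega-1)|U|})$
after sorting. Products can be reduced faster.

\begin{lemma}\label{lem:product}
Let $\cA,\cB$ be reduced tables of cut vectors over a set $U$ of size $m$. A
reduced table representing $\cA\cdot\cB$ can be computed in time
$\Oh((3\cdot2^{\omega-1})^m)$.
\end{lemma}
\begin{proof}
Each function $f$ in $\cA$ is non-zero, so it corresponds to a partition of $U$,
say with $\beta(f)$ parts. Its support has size $2^{\beta(f)}$. Taking a tree on
each part, we can write $f$ as a product of $m-\beta(f)$ factors $1+x_a+x_b$.
Polynomials of degree at most $d$ span a space of functions of dimension
$\sum_{i\le d}\binom mi$. By independence, at most that many functions in $\cA$
have $\beta(f)=m-d$. Hence, for every $z\ge2$,
\begin{equation}\label{eq:count}
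 \sum_{(f,s)\in\cA}z^{\beta(f)}
 \le\sum_{d=0}^m\sum_{i\le d}\binom mi z^{m-d}
 \le 2\sum_{i=0}^m\binom mi z^{m-i}=2(1+z)^m .
\end{equation}

Sort $\cB$ once. For each $(f,s)\in\cA$, the table $\{(f,s)\}\cdot\cB$ is then
sorted and has at most $2^m$ entries, all vanishing outside the support of $f$.
Working only with the coordinates in this support, we reduce it to at most
$2^{\beta(f)}$ entries in time $\Oh(2^m2^{(\omega-1)\beta(f)})$.
By~\eqref{eq:count} with $z=2^{\omega-1}$, the total time is
$\Oh((2+2^\omega)^m)$, and $2+2^\omega\le3\cdot2^{\omega-1}$.
By~\eqref{eq:count} with $z=2$, at most $2\cdot3^m$ entries survive. Together
they represent $\cA\cdot\cB$, and we reduce them in time
$\Oh(3^m2^{(\omega-1)m})$.
\end{proof}

\section{Chordal Deletion}\label{sec:chordal}

Fix $G$, $w$, a linear order on $V(G)$, and a nice tree decomposition
$(\TT,\chi)$ of width $k\ge1$. We look for the largest weight of a set $S$ such
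that $G[S]$ is chordal. We abbreviate $S_t=S\cap\chi(t)$.

\paragraph{Cliques of the bags.}
For a node $t$ and $X\sub\chi(t)$, the \emph{layer} $L(t,X)$ consists of the pairs
$(t,Q)$ where $Q$ is a maximal clique of $G[X]$. We call these pairs
\emph{points}, and $Q_a$ denotes the clique of a point $a$.

\begin{definition}
For $S\sub V(G)$, the graph $\Gamma(S)$ has vertex set $\bigcup_tL(t,S_t)$ and two
kinds of edges. \emph{Horizontal} edges join every two points of the same layer.
When $t'$ is a child of $t$, a \emph{vertical} edge joins each $a\in L(t',S_{t'})$
to $a^\uparrow$, the lexicographically first point of $L(t,S_t)$ whose clique
contains $Q_a\cap\chi(t)$.
\end{definition}

\begin{lemma}\label{lem:local}
For every clique $K$ of $G[S]$, the points $a$ with $K\sub Q_a$ induce a
non-empty connected subgraph of $\Gamma(S)$.
\end{lemma}
\begin{proof}
Such points occur exactly in the layers of the nodes $t$ with $K\sub\chi(t)$, and
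these nodes form a non-empty subtree of $\TT$. Within a layer, all points are
adjacent. If $a$ is such a point and the parent of its node lies in the subtree
too, then $K\sub Q_{a^\uparrow}$.
\end{proof}

\paragraph{A criterion for chordality.}
For any graph $F$ with $V(F)=V(\Gamma(S))$, define the \emph{defect}
\[
 \delta(S,F)=\sum_{a\in V(F)}|Q_a|-\sum_{ab\in E(F)}|Q_a\cap Q_b|-|S|
 +(k+1)\bigl(|E(F)|-|V(F)|+1\bigr).
\]
The last term vanishes for trees. Its role is to ensure that deleting an edge
never increases the defect, which holds because $|Q_a\cap Q_b|\le k+1$.

\begin{proposition}\label{prop:criterion}
Let $S\sub V(G)$. Every connected graph $F$ on $V(\Gamma(S))$ satisfies
$\delta(S,F)\ge0$. The graph $G[S]$ is chordal if and only if $\Gamma(S)$ has a
connected spanning subgraph of defect $0$.
\end{proposition}
\begin{proof}
Let $T$ be any tree on $V(\Gamma(S))$. For $v\in S$, let $T_v$ be the forest
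induced in $T$ by the points whose cliques contain $v$. It is non-empty by
Lemma~\ref{lem:local}. By double counting,
\[
 \delta(S,T)=\sum_{v\in S}\bigl(|V(T_v)|-|E(T_v)|-1\bigr),
\]
and $|V(T_v)|-|E(T_v)|$ is the number of components of $T_v$. So
$\delta(S,T)\ge0$, with equality exactly when every $T_v$ is connected.

If $F$ is connected and $T$ is its spanning tree, then
$\delta(S,F)\ge\delta(S,T)\ge0$. If moreover $\delta(S,F)=0$, then every $T_v$ is a
subtree. By Lemma~\ref{lem:local}, distinct $u,v\in S$ are adjacent exactly when
$T_u$ and $T_v$ intersect, so $G[S]$ is chordal by Fact~\ref{fact:chordal}.

Conversely, let $G[S]$ be chordal. By Lemma~\ref{lem:local}, for each maximal
clique $K$ of $G[S]$ we can choose a point $a$ with $Q_a=K$. Connect the chosen
points as in a clique tree of $G[S]$, and attach every other point $b$ as a leaf
to a chosen point whose clique contains $Q_b$. This gives a tree of defect $0$.

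Among the trees of defect $0$, take $T$ with the most edges in $\Gamma(S)$.
Suppose that an edge $ab$ of $T$ is not in $\Gamma(S)$. By Lemma~\ref{lem:local},
$\Gamma(S)$ has a path from $a$ to $b$ along which all cliques contain
$Q_a\cap Q_b$. Some edge $a'b'$ of this path joins the two components of $T-ab$,
and $|Q_{a'}\cap Q_{b'}|\ge|Q_a\cap Q_b|$. The tree $T-ab+a'b'$ thus has defect at
most $0$, hence exactly $0$, and it has more edges in $\Gamma(S)$ than $T$. This
contradiction shows that $T$ is a subgraph of $\Gamma(S)$.
\end{proof}

A \emph{candidate} is a pair $(S,F)$ such that $G[S_t]$ is chordal for every node
$t$ and $F$ is a spanning subgraph of $\Gamma(S)$. We call it \emph{connected} if
$F$ is. Let $M=w(V(G))+1$ and $\val(S,F)=w(S)-M\delta(S,F)$.

\begin{corollary}\label{cor:value}
The largest weight of a set inducing a chordal graph equals the largest value of
a connected candidate.
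\end{corollary}
\begin{proof}
By Proposition~\ref{prop:criterion}, the sets inducing chordal graphs are exactly
the sets $S$ that occur in connected candidates of defect $0$. These candidates
have value $w(S)\ge0$. All other connected candidates have defect at least $1$,
and so a negative value.
\end{proof}

The value is a sum of local terms. With $\lambda(K)=M(k+1-|K|)$ we have
\begin{equation}\label{eq:value}
 \val(S,F)+M(k+1)=\sum_{v\in S}\bigl(w(v)+M\bigr)
 +\sum_{a\in V(F)}\lambda(Q_a)-\sum_{ab\in E(F)}\lambda(Q_a\cap Q_b).
\end{equation}

\subsection{Dynamic programming}

\paragraph{The tables.}
Consider a node $t$ and $X\sub\chi(t)$ such that $G[X]$ is chordal, and let
$L=L(t,X)$. A \emph{partial candidate} for $(t,X)$ is a pair $(S,F)$ such that
\begin{itemize}
\item $S\sub V_t$, $S_t=X$, and $G[S_u]$ is chordal for all nodes $u$ in the
subtree of $t$;
\item $F$ is a spanning subgraph of the part of $\Gamma(S)$ induced by the layers
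of these nodes.
\end{itemize}
Its \emph{weight} is the right-hand side of~\eqref{eq:value}, with the first sum
restricted to $v\in S\sm X$. The table $\cA_{t,X}$ over $L$ has one entry for each
partial candidate, consisting of $f_{F,L}$ and the weight.

\paragraph{The recurrence.}
The decision whether to use an edge $ab$ is described by the table
\[
 \cE_{ab}=\bigl\{(1,0),\ (1+x_a+x_b,\,-\lambda(Q_a\cap Q_b))\bigr\}.
\]
For a child $t'$ of $t$, call $X'\sub\chi(t')$ \emph{compatible} if $G[X']$ is
chordal and $X'\cap\chi(t)=X\cap\chi(t')$. There are at most two such sets, and
they have at most $|X|+1$ elements. Writing $L'=L(t',X')$, we define a table over
$L$ by
\begin{equation}\label{eq:child}
 \cB_{t'}=\biguplus_{X'\text{ compatible}}
 \Bigl\{\Bigl(1,\sum_{v\in X'\sm X}(w(v)+M)\Bigr)\Bigr\}\cdot
 \proj_{L'}\Bigl(\cA_{t',X'}\cdot\prod_{a\in L'}\cE_{aa^\uparrow}\Bigr).
\end{equation}
Here $a^\uparrow\in L$ is determined by $a$ and $X$.

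\begin{lemma}\label{lem:recurrence}
With the empty product understood as $\{(1,0)\}$, we have
\begin{equation}\label{eq:node}
 \cA_{t,X}=\prod_{t'\text{ child of }t}\cB_{t'}\ \cdot
 \prod_{\{a,b\}\in\binom L2}\cE_{ab}\ \cdot\
 \Bigl\{\Bigl(1,\sum_{a\in L}\lambda(Q_a)\Bigr)\Bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
A partial candidate $(S,F)$ for $(t,X)$ is specified uniquely by a set of
horizontal edges in $L$ and, for each child $t'$, by a compatible set $X'$, a
partial candidate $(S',F')$ for $(t',X')$, and a set of vertical edges from $L'$
to $L$. Any combination of these choices is consistent, because $V_{t'}$ meets
$\chi(t)$ and the bags in the subtree of the other child only within
$\chi(t')\cap\chi(t)$. This matches the entries on the two sides. The weights
agree because $S\sm X$ is the disjoint union of the sets $S'\sm X'$ and $X'\sm X$.
The functions agree by the definition of a cut vector, because the variables
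summed out for different children are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We evaluate~\eqref{eq:child} and~\eqref{eq:node} bottom-up and reduce the result
of every operation. As the operations preserve representation, we obtain a
reduced table representing each $\cA_{t,X}$.

At the root $r$ we have $X=\emptyset$, and the layer is a single point. The
partial candidates are now the candidates, with weights $\val(S,F)+M(k+1)$. By
Observation~\ref{obs:cut}, the cut vector is the constant $1$ if $F$ is connected
and $0$ otherwise. The largest weight of a non-zero function in $\cA_{r,\emptyset}$
can be read from our table, and it gives the answer by Corollary~\ref{cor:value}.

It remains to bound the time spent on a pair $(t,X)$. By
Fact~\ref{fact:chordal}, the layers $L$ and $L'$ have at most $|X|+1$ points.
In~\eqref{eq:child} we handle the points $a\in L'$ one at a time: we multiply by
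$\cE_{aa^\uparrow}$ and immediately apply $\proj_a$. This is valid because $x_a$
occurs in no later factor. Each such step adds at most one variable and then
removes one, so no table has more than $|X|+2$ variables.

If $t$ has two children, we multiply the two tables $\cB_{t'}$ in time
$\Oh((3\cdot2^{\omega-1})^{|X|})$ using Lemma~\ref{lem:product}. The lemma applies
because each function in $\cB_{t'}$ is the cut vector of a graph $F'$ extended by
the points of $L$ and some vertical edges. Each of the remaining $\Oh(k^2)$
operations is a union, a projection, or a product with a table having at most two
entries. It creates $\Oh(2^{|X|})$ entries, which we reduce in time
$\Oh(2^{\omega|X|})$. Summing over $X\sub\chi(t)$, one node takes time
\[
 \Oh\bigl((1+3\cdot2^{\omega-1})^{k+1}\bigr)+(1+2^\omega)^{k+1}k^{\Oh(1)}=\Oh(c^k),
\]
since $1+2^\omega<c$. There are $\Oh(kn)$ nodes, so the total time is
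$\Oh(c^kkn)$, which is within the claimed bound.
\end{proof}

\subsection{Cut \& Count}

The Isolation Lemma~\cite{MVV} states that if $\rho\colon R\to[2|R|]$ is chosen
uniformly at random, then with probability at least $1/2$ a given non-empty family
of subsets of $R$ has a unique member minimizing the sum of $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Name each point by its node and its lexicographic position in its layer, so that
the names come from $V(\TT)\times[k+1]$. Let $R$ consist of $V(G)$ and all pairs
of names; then $|R|=n^{\Oh(1)}$. A candidate $(S,F)$ is determined by the subset
$S\cup E(F)$ of $R$. Draw $\rho$ and put $N=2|R|^2+1$. Multiply all terms
in~\eqref{eq:value} by $N$, and subtract $\rho(e)$ from the term of each vertex
$e\in S$ and each edge $e\in E(F)$. The total subtracted is less than $N$. We
apply the Isolation Lemma to the connected candidates of maximum value. With
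probability at least $1/2$, exactly one connected candidate has the largest new
weight $s^*$, and its original weight $\lceil s^*/N\rceil$ is optimal.

Evaluate~\eqref{eq:child} and~\eqref{eq:node} with the new weights, in the same
order as before. Instead of reducing a table $\cA$ over $U$, store the function
$\sum_{(f,s)\in\cA}y^sf$ from $\FF^U$ to $\FF[y,y^{-1}]$. Unions become sums,
products become pointwise products, and a projection still sums over one
variable. Each operation takes time $2^{|X|}(nM)^{\Oh(1)}$, and
$\sum_{X\sub\chi(t)}2^{|X|}\le3^{k+1}$. At the root we obtain the sum of $y^s$ over
the new weights $s$ of all connected candidates. Its largest exponent is $s^*$
with probability at least $1/2$. It never exceeds $s^*$, so repetition amplifies
the success probability.
\end{proof}

\section{Interval Deletion}\label{sec:interval}

An \emph{interval graph} is an intersection graph of closed intervals on a line.
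It has no \emph{asteroidal triple}, that is, no three vertices such that every two
are joined by a path avoiding the closed neighborhood of the third. An
\emph{interval deletion set} is a vertex set whose removal leaves an interval
graph, and \textsc{Interval Vertex Deletion} asks for one of size at most $p$.
About treedepth we use only that it bounds treewidth from above, is the maximum
over the components, and drops by at most one when a vertex is deleted.

In $k\times k$ \textsc{Permutation Clique} we are given a graph $G$ on
$[k]\times[k]$. A solution is a permutation $\pi$ of $[k]$ for which the vertices
$(i,\pi(i))$ are pairwise adjacent. The \emph{prefixes} of $\pi$ are the sets
$\pi([i])$ for $0\le i\le k$.

\paragraph{Permutation gadget.}
As in~\cite{W}, let $Y$ be a clique on $y_1,\dots,y_{k+1}$ together with a vertex
$y_{k+2}$ pendant at $y_{k+1}$.

\begin{lemma}[\cite{W}]\label{lem:perm}
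Extend $Y$ by pairwise non-adjacent vertices $g$, each with neighborhood
$\{y_i:i\in A_g\}$ for some $A_g\sub[k]$. The resulting graph is interval if and
only if all sets $A_g$ are prefixes of one permutation.
\end{lemma}
\begin{proof}
If there is no such permutation, then some $A_g,A_h$ are incomparable. Take
$i\in A_g\sm A_h$ and $j\in A_h\sm A_g$. The vertices $g,h,y_{k+2}$ are pendant at
the three corners of the triangle $y_iy_jy_{k+1}$, so they form an asteroidal
triple. Given a permutation $\pi$, we represent $y_{\pi(i)}$ by $[i,k+1]$, the
vertex $y_{k+1}$ by $[k+1,k+2]$, and $y_{k+2}$ by $\{k+2\}$. The vertices $g$ with
$A_g=\pi([i])$ are represented by distinct points of $(i,i+1)$.
\end{proof}

\paragraph{Choice gadget.}
The \emph{skeleton} of the gadget $C_s$ is a path
$b_0a_1b_1a_2\dots a_sb_sa_{s+1}$ together with \emph{terminals} $g_1,\dots,g_s$,
where $g_j$ is adjacent to $a_j$ and $b_j$. To complete $C_s$, for each
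non-terminal $v$ we add a five-vertex path $P_v$ and join its middle vertex to $v$.
Deleting the middle $b_j$ splits the chain of triangles in half, so $C_s$ has
treedepth $\Oh(1+\log s)$.

\begin{lemma}\label{lem:choice}
Every interval deletion set in $C_s$ has size at least $2s$, and at least $2s+1$
if it contains all terminals. For every $\ell\in[s]$ there is one of size $2s$
that contains $a_\ell$, $b_\ell$, and all terminals except $g_\ell$.
\end{lemma}
\begin{proof}
In an interval deletion set, replace each vertex of a path $P_v$ by $v$. The
resulting set is no larger, and it covers every edge of the skeleton. Indeed, an
edge can be written as $uv$ with $v$ a non-terminal, and then $u$, $v$, and $P_v$
induce a subdivided claw whose leaves form an asteroidal triple. A cover needs two
vertices from each triangle $a_jb_jg_j$. If it contains all $s$ terminals, then it
needs $s+1$ more vertices for the disjoint edges $b_ja_{j+1}$, $0\le j\le s$.

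For the second claim, delete $a_j$ for $1\le j\le\ell$, delete $b_j$ for
$\ell\le j\le s$, and delete $g_j$ for $j\ne\ell$. These $2s$ vertices cover the
skeleton. Each remaining component is a path with at most one extra pendant
vertex, and so it is interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
For $i,x\in[k]$, let $\cN_{i,x}$ consist of the $(i-1)$-element subsets of $[k]$
containing $x$ and the $i$-element subsets avoiding $x$. Then $\pi(i)\ne x$ exactly
when $\cN_{i,x}$ contains a prefix of $\pi$. For each non-adjacent pair
$(i,x),(j,x')$ of $G$ with $i<j$, form the \emph{clause}
$\cN_{i,x}\cup\cN_{j,x'}$. A permutation is a solution if and only if every clause
contains one of its prefixes.

The graph $H$ consists of $Y$ and, for each clause $\{A_1,\dots,A_s\}$, a copy of
$C_s$ whose terminal $g_\ell$ is made adjacent to $\{y_i:i\in A_\ell\}$ for every
$\ell\in[s]$. The budget $p$ is twice the total number of terminals. There are at
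most $k^4$ clauses, each of size at most $2^k$. Hence the construction takes time
$2^{\Oh(k)}$, and the treedepth of $H$ is at most $|V(Y)|+\Oh(k)=\Oh(k)$.

Given a solution $\pi$, choose in each clause a prefix $A_\ell$ of $\pi$ and delete
the corresponding set from Lemma~\ref{lem:choice}. This deletes $p$ vertices and
separates the chosen terminals from the rest of their gadgets. By
Lemma~\ref{lem:perm}, the remaining graph is interval.

Conversely, by Lemma~\ref{lem:choice}, an interval deletion set of size at most
$p$ has exactly $2s$ vertices in each gadget $C_s$. It therefore avoids $Y$ and
spares a terminal in every gadget. By Lemma~\ref{lem:perm}, the sets of the spared
terminals are prefixes of one permutation, which is then a solution.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Once the maximal cliques of the bags are taken as the objects to be connected,
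\textsc{ChVD} becomes an ordinary weighted connectivity problem. Both the
rank-based approach and Cut \& Count then apply through the same recurrence. Can
the base $c$ be lowered for deterministic algorithms with arbitrary weights? Our
argument does not settle the edge-deletion variant, because there the subgraph
kept inside a bag is no longer determined by its vertex set.

\end{document}
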